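\documentclass[11pt]{article}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{\Large\bf Almost $3$-neighborly $4$-manifolds:\\ The generalized Heawood inequality is asymptotically sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{\centering Abstract}
{\small We construct closed orientable combinatorial $4$-manifolds with $n$ vertices in which all but $o(n^3)$ triples of vertices span a triangle. Hence the largest Euler characteristic of an $n$-vertex $4$-manifold is $(1+o(1))\,n^3/60$, the value allowed by K\"uhnel's generalized Heawood inequality. This is an asymptotic Ringel--Youngs theorem in dimension four. The triples are distributed among many copies of one explicit complex. The main step merges the multiple edges of these copies by means of branched coverings, using only $o(n)$ further vertices. The remaining isolated singularities are resolved by surgery.

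\medskip\noindent
\textbf{MSC 2020:} Primary 57Q15; Secondary 05E45, 52B70, 05B40, 57M12

\noindent
\textbf{Key words:} combinatorial manifold, Heawood inequality, neighborly triangulation, branched covering, resolution of singularities.}

\section{Introduction}

How much topology can be carried by a prescribed number $n$ of vertices? For surfaces the answer is Heawood's inequality $\binom{n-3}{2}\ge 3(2-\chi)$, which is sharp apart from three small cases by the work of Ringel, Youngs and Jungerman \cite{Ri,JR}. Our subject is the same question for \emph{combinatorial $4$-manifolds}, that is, finite simplicial complexes whose vertex links are $3$-spheres. A connected one with $n$ vertices satisfies K\"uhnel's \emph{generalized Heawood inequality}
\begin{equation}\label{eq:H}
\binom{n-4}{3}\ \ge\ 10\,(\chi(M)-2),
\end{equation}
with equality precisely if it is \emph{$3$-neighborly}, meaning that any three vertices span a triangle \cite[4B]{K95}. See \cite{NS} for higher dimensions and \cite{K23} for a survey. Spreer and K\"uhnel \cite[Problem 3]{SK} ask which topological invariants govern the minimum number of vertices, and they point to (\ref{eq:H}) as a partial answer. How good this answer is depends on the following.

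\begin{problem}\label{prob}
Is the inequality (\ref{eq:H}) sharp for large $n$, exactly or at least asymptotically?
\end{problem}

Three cases of equality are known: the boundary of the $5$-simplex, the $9$-vertex complex projective plane \cite{KB}, and the $16$-vertex $K3$ surface \cite{CK} studied in \cite{SK}. Products of two neighborly surfaces give Euler characteristics of order $n^2$. We know of no published family with faster growth, whereas (\ref{eq:H}) permits $n^3/60$. In this article we settle the asymptotic form of Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and all sufficiently large $n$ there is a connected orientable combinatorial $4$-manifold with $n$ vertices and at least $(1-\varepsilon)\binom n3$ triangles. Consequently the maximum Euler characteristic of a connected combinatorial $4$-manifold with $n$ vertices is $(1+o(1))\,n^3/60$.
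\end{theorem}

We divide the vertices into classes of $m$ vertices each. Section~\ref{sec:brick} describes a complex on twelve classes, the \emph{brick}, which almost fills $80$ triples of classes with triangles. By R\"odl's packing theorem, copies of the brick can fill almost all triples of classes. But then every edge lies in many bricks, and its link is a disjoint union of spheres. These spheres must be joined, for all edges at once and with a negligible number of new vertices. This is done by the \emph{switchboards} of Sections~\ref{sec:webs} and~\ref{sec:board}. The result has singular vertices. We cannot cut out their stars as in the simplicial blowups of \cite{SK}, since we need the triangles. Section~\ref{sec:res} gives a resolution which keeps them, and Section~\ref{sec:proof} assembles the parts.

Several ideas come from elsewhere. The brick is modelled on the coamoeba of the Fermat surface (compare \cite{KZ}). The coverings are in the spirit of voltage graphs \cite{GT} and of Hirzebruch's abelian coverings \cite{Hi}. The final identification of vertices is a variant of Walkup's handle addition \cite{Wa}.

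\subsection*{Conventions}

Intermediate complexes are glued from embedded $4$-simplices (\emph{facets}), but two faces may have the same vertex set. Such faces are called \emph{parallel}. The \emph{star} of a face is the set of facets containing it. A \emph{quasi-manifold} is a complex of this kind whose triangle links are circles and whose edge links are $2$-spheres, apart from \emph{exceptional edges}. The link of an exceptional edge consists of two disjoint spheres, or is a torus with a distinguished meridian. Inside a vertex link we always read the cone over such a surface as two disjoint balls or as a solid torus, respectively. Vertex links are then closed $3$-manifolds, possibly disconnected.

A \emph{class} is a set of $m$ vertices with a coordinate in $\Z_m$. The number $m$ is chosen last, and ``bounded'' means bounded independently of $m$.

\section{The brick}\label{sec:brick}

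The vertices are the pairs $(ij,a)$ with distinct $i,j\in\{0,1,2,3\}$ and an odd \emph{label} $a\in\Z_{4m}$, where $(ij,a)=(ji,-a)$. For each ordered pair $ij$ the vertices with $a\equiv1\pmod 4$ form a class with coordinate $(a-1)/4$. We denote vertices of the \emph{kinds} $01,02,03,12,13,23$, and also their labels, by $w,x,y,x',y',z$. On the torus $\Theta=(\mathbb R/4m\Z)^4/\text{diagonal}$ let $W,X,Y,X',Y',Z$ be the corresponding differences $\theta_i-\theta_j$.

A pair $\{(ij,a),(kl,b)\}$, where $ijkl$ is an even permutation, is called a \emph{line}. We identify it with the circle $\theta_i-\theta_j=a$, $\theta_k-\theta_l=b$ in $\Theta$. It is \emph{positive} if $a+b\equiv0\pmod4$ and \emph{negative} otherwise. Its integer points, the \emph{crossings}, divide it into \emph{segments}. Each crossing lies on exactly two lines, one positive and one negative.

Put $R=10^4$ and let $\Omega\subset\Theta$ be the hexagonal prism
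\[
R\le W\le 4m-R,\qquad R\le X\le 4m-R,\qquad |X-W|\le 4m-4R .
\]
A segment is \emph{on} if it is positive and lies in $\Omega$, or negative and lies outside. Otherwise it is \emph{off}. A crossing on $\partial\Omega$ is a \emph{switch}. It lies on just one side of the prism, and both of its lines pass through this side and change their state. A maximal sequence of segments that are on is a \emph{run}. A line has at most two runs, and all runs and gaps have length at least $2R$.

\begin{deff}[The brick]
The \emph{brick} is the simplicial complex with the following facets.
\begin{description}
\item[(F1)] For each segment of a line $\{u,v\}$ which is off: $Q\cup\{u\}$ and $Q\cup\{v\}$, where $Q$ is the union of the two other lines through its endpoints.
\item[(F2)] For each switch $\theta$ on a side with $\theta_i-\theta_j$ constant: $Q\cup\{(kl,\theta_k-\theta_l\pm1)\}$, where $Q$ is the union of the two lines through $\theta$ and $kl$ is opposite to $ij$.
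\end{description}
\end{deff}

\begin{lemma}\label{lem:brick}
The brick is an orientable quasi-manifold whose vertex links are $3$-spheres.
\begin{enumerate}
\item[(a)] Two vertices of adjacent kinds always span a non-exceptional edge. The link of a line is a torus, with a meridian of bounded length, if all its segments are on. Otherwise it consists of one sphere for each run.
\item[(b)] Of the $220$ triples of classes, $80$ carry $m^3-O(m^2)$ triangles each. We call these \emph{full} and the others \emph{thin}. A triangle on a thin triple either has the form $\{(ij,a),(jk,b),(ki,c)\}$ with $a+b+c=\pm1$, or its labels determine a point of $\Theta$ at which $W$ or $X$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute the link of a vertex $w$. We allow sides of all six kinds, so that the computation applies to every vertex. Give $x$ the position $s=x$ and $x'$ the position $s=x'+w$. This arranges these vertices in a cycle $S_1$. Likewise the positions $t=y$ and $t=y'+w$ define a cycle $S_2$. We call $S_1,S_2$ the \emph{threads} of $w$.

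In the $3$-sphere $S_1*S_2$ call the edge $(s,t)$ and the \emph{cell} $\{s,s+1;t,t+1\}$ even or odd according to the parity of $t-s$. An odd edge $P$ is a line which crosses the line $\{w,z\}$, where $z=t-s$. An odd cell is the set $Q$ of a segment of $\{w,z\}$. An even cell is the union of the two lines through a crossing with $W=w\pm1$. Thus the four cells around $P$ correspond to the four segments at the crossing of $P$ with $\{w,z\}$. Call an odd cell \emph{open at $P$} if its segment is on, and an even cell \emph{open at $P$} if its segment is off. Then all four cells are open, or none is, or the crossing is a switch and two adjacent cells are open.

The link of $w$ consists of the following tetrahedra.
\begin{itemize}
\item From (F1) with $w\notin Q$: the odd cells which are not open.
\item From (F1) with $w\in Q$: for each even cell open at $P$, the cones from $z$ over its two triangles not containing $P$.
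\item From (F2) with $w\in Q$: at a switch $P$, the cones from $z$ over the two triangles through $P$ which separate an open from a non-open cell.
\item From (F2) with $w\notin Q$: the even cells of switches on a side with $Z$ constant. These are exactly the even cells open at both or at neither of their odd edges.
\end{itemize}
The last two items use that the two segments which are on at a switch leave it to different sides of $\partial\Omega$.

So the link arises from $S_1*S_2$ in two steps. First replace each even cell which is open twice by three layered copies, the outer ones belonging to its two odd edges. Then, for each run of $\{w,z\}$, take the union of the cells open at its crossings and replace it by the cone from $z$ over its boundary. This union is a chain of octahedra with two half octahedra at the ends, hence a ball. It is a solid torus if the whole line is on. No two switches are adjacent, so the edges doubled in the first step disappear in the second. This proves the assertion about links, and (a).

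All even edges survive. Hence the $32$ triples of classes whose kinds form a star in the tetrahedron are full. An odd edge survives if its line is on at the crossing. Hence the $48$ triples forming a path with a positive pair of end edges are full, while for a negative pair the crossing lies outside the interior of $\Omega$. The edges of the threads give the remaining triangles in (b).

For orientability we show that every $1$-cocycle $c$ modulo $2$ is a coboundary, counting a line with two runs as two edges. Normalize $c$ to vanish on the closed star of one vertex $w_0$, and thus on all edges $xy$ and $x'y'$. By the star triples, $c(wx)=c(wy)$ depends only on $w$, and we normalize it to $0$. Likewise $c(wx')=c(wy')=c_w$. Now $c(xx')=c_w$ for both $w=x-x'\pm1$, so $c_w=c_{w_0}=0$, and $c$ vanishes on all $xx'$ and $yy'$. The star triples at $z$ and a triangle $xyz$ show that $c$ is constant on the edges from $z$ to adjacent kinds, and we normalize it to $0$. Every remaining edge lies in a triangle with two edges already treated.
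\end{proof}

\subsection*{Ports}

Let $A,B$ be classes in different threads of a vertex $v$. The edges $(s,t)$ with $t-s\in\{\delta,\delta+1\}$ span an annulus in $S_1*S_2$ bounded by the threads. As $\delta$ runs through a residue class modulo $4$ we obtain $m$ annuli, and for two of the residue classes they contain all edges between $A$ and $B$. A \emph{port for $\{A,B\}$} is the vertex $v$ with one of these two choices. The annuli are its \emph{standard ladders}. A vertex is \emph{private} if its label lies in $[-10R,10R]$.

\begin{lemma}\label{lem:ports}
There is a system of $64$ ports at private vertices with these properties.
\begin{enumerate}
\item[(a)] If $a\in A$ and $b\in B$ are not private, each component of $\lk(ab)$ is a sphere containing exactly one port for $\{A,B\}$.
\item[(b)] The link of each port contains $m$ annuli which become the standard ladders after $O(m)$ diagonal flips. No flip creates an edge between non-private vertices of $A$ and $B$.
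\item[(c)] There are ports of every kind, their labels differ by at least $10$, and no exceptional edge joins two ports.
\end{enumerate}
\end{lemma}

\begin{proof}
For classes of kinds $ij$ and $ik$ take one port of kind $il$ with label in $(R+2,2R)$. For a pair of classes forming lines $\{x,y'\}$ take a port $w$, for lines $\{w,z\}$ a port $x$, and for lines $\{x',y\}$ both a port $w$ and a port $x$. Here the label is taken in $(R+2,2R)$ if the lines are positive and in $(2-R,R-2)$ if they are negative. A line with non-private vertices leaves $\Omega$ only to traverse the slab $|W|<R$, the slab $|X|<R$, or both slabs separately, in these three cases. This gives (a).

Choose the residue class whose odd edges are positive, or negative for a label in $(-R,R)$. By the proof of Lemma~\ref{lem:brick} each even cell leaves at least one triangulation of its quadrilateral in the link. The standard one is present whenever the corresponding segment is on, which fails for only $O(m)$ cells. For the ports of opposite kinds $A,B$ it fails only where the vertices of one thread are private. This gives (b). For (c) space the labels apart, and take them $\equiv3\pmod4$ for the kind $23$ and $\equiv1\pmod4$ otherwise.
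\end{proof}

\section{Sockets and webs}\label{sec:webs}

In this section each class has a \emph{direction} $1$, $2$ or $3$. A \emph{node} $f$ consists of one class $Y_i$ in each direction and a \emph{potential} $\kappa\in\Z_m$. It carries the orientable surface
\[
\Sigma_f=\bigl\{\{a_1,a_2,a_3\}:\ a_i\in Y_i,\ a_1+a_2+a_3\in\{\kappa,\kappa+1\}\bigr\}.
\]
An \emph{arc of direction $i$} joins two nodes $f,f'$ whose classes differ only in direction $i$. It carries the tetrahedra $\{a_1,a_2,a_3,a_i'\}$, where $\{a_1,a_2,a_3\}\in\Sigma_f$ and $a_i'=a_i+\kappa'-\kappa\in Y_i'$. So there are two sorts of edges. Two classes of a node are joined by all $m^2$ edges, a \emph{sheet}. The two classes exchanged by an arc are joined by $m$ edges, a \emph{wall} with \emph{shift} $\kappa'-\kappa$.

\begin{deff}[Sockets]
A \emph{socket} is a cycle of nodes and arcs with a constant class, the \emph{rod class}, in one direction, say $3$. Every other class must occupy a proper interval of the cycle, and the shifts of the arcs of direction $1$ must have the \emph{sum} $\pm1$.
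\end{deff}

By the last condition the walls in the directions $1$ and $2$ form two cycles $S_1,S_2$, the \emph{threads}. For each rod $c$ the edges with $a_1+a_2=\kappa-c$ span an annulus $\Lambda_c$ between the threads, a \emph{ladder}. The ladders cut $S_1*S_2$ into $m$ solid tori. The tetrahedra of the socket form the complex
\[
L=\bigcup_c\ c*(\Lambda_{c-1}\cup\Lambda_c).
\]
The standard ladders of a port are those of a socket with eight nodes, if the signs of the coordinates are chosen so that they increase along one thread and decrease along the other.

We use two moves, each of which attaches facets to $L$ and leaves a new socket with the same sum.
\begin{itemize}
\item An \emph{ear} omits a node whose two arcs have the same direction, say $1$. It adds the facets $\{a_1,a_1',a_1'',a_2,c\}$.
\item A \emph{flip} applies to a node whose arcs, leading to $f'$ and $f''$, have different directions. It replaces the node by the one with both classes exchanged and potential $\kappa'+\kappa''-\kappa$. It adds the facets $\{a_1,a_1',a_2,a_2'',c\}$.
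\end{itemize}

A socket can be closed in two ways. Suppose first that its ladders lie in a $3$-sphere and cut it, as they cut $S_1*S_2$, into solid tori $U_c$. Then the \emph{rod cones} $c*U_c$ form a collar between $L$ and this sphere.

The second way is the \emph{cap}. Let $\ell$ be a large divisor of $m$. Fix a node, and let $b_i$ be the vertex with coordinate $i\ell$ in its class of direction $2$. The node gives an edge at $b_i$ in every ladder. The edges in $\Lambda_{c-1}$ and $\Lambda_c$, with a short path in $S_1$, form a meridian $\gamma_{c,i}$. The discs $D_i=\bigcup_c c*\gamma_{c,i}$ have boundary $S_1$ and cut $L$ into sectors $L_i$. Let $\Delta$ be a triangulated disc with chordless boundary cycle $w_1,\dots,w_{m/\ell}$, made of concentric cycles of halving lengths. It has $O(m/\ell)$ vertices, absolutely bounded degrees and diameter $O(\log m)$. The cap is
\[
\bigcup_i w_i*L_i\ \cup\ \bigcup_i w_{i-1}w_i*D_i\ \cup\ \Delta*S_1 .
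\]
With solid tori in place of the cones $c*(\Lambda_{c-1}\cup\Lambda_c)$ the sectors are balls, and this is a $4$-ball. Passing to the cones only collapses disjoint arcs in the links of the $w_i$. Hence interior faces have spherical links, a rod has a solid torus with meridian $\gamma_{c,i}$ as its link in the cap, and every other face of $L$ has a ball.

The purpose of $\Delta$ is the following. For $x\in S_1$, any two tetrahedra of the link of $x$ in the cap are joined by a dual path of length $O(\ell+\log m)$: go to a nearby disc $D_i$ and then through $\Delta$. We call this a \emph{ride} and say that the cap is \emph{express} for $x$.

\begin{deff}[Webs]
A \emph{web} is a graph of nodes and arcs, cellularly embedded in a closed oriented surface so that every face is a socket. Its complex is the union of the caps of its faces. The \emph{region} $G_Y$ of a class $Y$ is a regular neighborhood of the nodes containing $Y$, the arcs between them, and the faces with rod class $Y$.
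\end{deff}

\begin{lemma}\label{lem:web}
Suppose that the nodes containing any two given classes span a forest. Then the complex of the web is an oriented quasi-manifold without exceptional edges, with one copy of a sheet for each tree. The link of $x\in Y$ is $\partial(D^2\times G_Y)$.
\end{lemma}

\begin{proof}
For all faces other than rods we may compute links as if the caps were cones. The link of a triangle of $\Sigma_f$ is then the cycle of arcs and faces around $f$. The link of a wall edge is the suspension of a vertex link of $\Sigma_f$. A sheet edge lies in two triangles at each node of its tree, and its link is the double of a disc neighborhood of the tree.

The links of $x$ in the surfaces $\Sigma_f$ form an oriented circle bundle over $G_Y$ minus the rod faces. Its fibres are collapsed over $\partial G_Y$. Each rod face adds a solid torus whose meridian meets a fibre once, and so extends the bundle. The bundle is trivial since each component of $G_Y$ has boundary. Finally, arcs identify the surfaces $\Sigma_f$ by translations, so the orientation of the web orients the complex.
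\end{proof}

\section{Branched coverings and switchboards}\label{sec:board}

Let $T$ be a large odd number and let $k$ be much larger. We write $O_T(\cdot)$ if the implied constant depends only on $T$. We take $K=T^2k^2$ \emph{real classes}. They are divided into $T^2$ \emph{packets}, each indexed by $\{0,\dots,k-1\}^2$, and the packets into $T$ \emph{groups} of equal size. Fix a Steiner triple system on the packets, and keep only those of its triples which meet three groups.

By the prime number theorem there are distinct primes $k_1,k_2,k_3\le k$ and $q_1,\dots,q_6\le k^2$ which are asymptotic to these bounds. Let $q_0$ be a much larger prime, let $h$ be the product of all ten primes, and put $m=h\ell^{10}$ with $\ell\to\infty$. We regard $\Z_h$ as the subgroup $\ell^{10}\Z_m$ and fix $\omega\in\Z_h$ of order $q_0$.

At most $K^3$ bricks $\beta=1,2,\dots$ will be placed on the real classes. Put $j_\beta=10^{6\beta}$. The $i$-th class of brick $\beta$, $1\le i\le12$, is identified with a real class by
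\begin{equation}\label{eq:offset}
a\longmapsto a+2^i j_\beta\,\omega .
\end{equation}

Fix a triple of packets. A \emph{pattern} is a port together with an assignment of distinct packets to the twelve classes of the brick, such that the pair of the port goes to two packets of the triple and the third packet is not used. Each of the three pairs has the same number $s=O_T(1)$ of patterns.

\subsection*{The diagrams}

A \emph{diagram} is a triangulated disc or sphere whose vertices are properly coloured by the three directions and carry \emph{roles}. We need the following ones.

The \emph{hub} is a disc whose boundary reads $(ABCACB)^s$. Here $A,B,C$ are three \emph{real roles}, one for each packet of the triple. Each boundary edge, say $AB$, lies in a wheel with rim $A,B,H,H'$, its \emph{square}. To each pattern we assign two boundary edges, one traversed as $AB$ and one as $BA$.

Each boundary edge has its own \emph{gadget}. This is a sphere containing two wheels which share the rim edge $AB$. One is a square with the same four roles $A,B,H,H'$ and a new centre. The rim of the other is a $22$-gon. To obtain it, arrange the eight classes of the standard ladders in an octagon whose edges are the eight nodes. These are real roles, belonging to the packets of the pattern. Then subdivide each of the seven edges other than $AB$ by two vertices.

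All vertices without a real role are \emph{helpers} and have roles of their own. We complete the diagrams by surrounding the rim vertices with long paths of new helpers and filling the remaining polygon, which is possible for any proper $3$-colouring. Then real roles are adjacent only along the boundary edges and their copies in the gadgets. A helper has at most eight real neighbors, and these belong to different packets.

A diagram gives a web on the sphere, with roles in place of classes. Each triangle is a node. Each interior edge $YY'$ gets a new \emph{lens role} $E$ in the third direction and a node $(Y,Y',E)$, which is joined to the two adjacent triangles. The four rim edges of the square of a gadget are excepted: there the two triangles are joined directly. In the hub we add a \emph{central node} $(A,B,C)$ and join it to the triangles at all boundary edges. The faces of the web correspond to the vertices of the diagram, which are their rods. Every region is a disc. The lens nodes and the central node are called \emph{branch nodes}.

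We choose integer potentials $\bar\kappa$, equal to zero at the branch nodes. Up to sign, the sum of a face is the alternating sum of the potentials of the triangles around its vertex. By taking differences of adjacent triangles one sees that these alternating sums can be prescribed freely, provided their totals over the three colours agree. Subdividing an edge twice adds a vertex to each of two colours, so we may assume that the three colours have many vertices and numbers of equal parity. Thus all sums can be made $\pm1$, and we can prescribe them for the squares and $22$-gons. A $22$-gon gets the sum of its standard ladders. The two edges assigned to a pattern get the same sum of their squares, measured in the sense from $A$ to $B$, and copies of the same gadget.

In the hub, the roles $A,B,C$ use the coordinates of the real classes. In a gadget, a real role $Y$ uses the coordinate $\eta_Ya+d_Y$, where $\eta_Y=\pm1$ is the sign required by the standard ladders and $d_A=d_B=0$. The other integers $d_Y$ are fixed below. The roles $H,H'$ take the sign of the real role in their thread.

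\subsection*{The covering}

Give $A,B,C$ the \emph{moduli} $k_2k_3$, $k_3k_1$, $k_1k_2$, and the six other real roles of a gadget the moduli $q_1,\dots,q_6$. Every role also gets a \emph{slope} $p_Y\in\Z_h$. We put $p_A=p_B=p_C=0$. For a real role $Y$ in the thread of $A$ we put
\[
p_Y=\bigl(\eta_Y2^{i(Y)}-\eta_A2^{i(A)}\bigr)\,\omega ,
\]
where $i(Y)$ is the number of its class in the brick, and similarly in the thread of $B$. A lens has the slope $-p_Y-p_{Y'}$, so the slopes sum to zero at every branch node.

The slopes of the helpers are chosen generically modulo each prime factor of $h$, those of $H,H'$ in the hub and in the gadget agreeing up to the signs $\eta$. In particular $p_Y\pm p_{Y'}$ and $p_Y+p_{Y'}+p_{Y''}$ are units whenever these are distinct roles of vertices of one diagram and one of them is a helper. Modulo $k_i$ and $q_1,\dots,q_6$ only $O_T(1)$ polynomial conditions are needed, so this is possible for large $k$. Further conditions occur only modulo $q_0$.

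Let $\Gamma=\{(\tau,u_1,u_2,u_3)\in\Z_h^4: u_1+u_2+u_3=0\}$. To a branch node $f=(Y_1,Y_2,Y_3)$ we attach
\[
\mu_f=\tau_f\,(1,-p_{Y_1},-p_{Y_2},-p_{Y_3})\in\Gamma ,
\]
where $\tau_f$ vanishes modulo exactly those primes which divide the modulus of a real role of $f$. We can arrange $\sum_f\mu_f=0$ in each diagram. Indeed, reserve four lens nodes without real roles, any three of whose vectors are independent, and choose the other $\tau_f$ freely. Modulo each prime, the solutions for the reserved nodes form a line on which no coordinate is constant. This line has a point with no coordinate zero.

Take the $\Gamma$-covering of the sphere with monodromy $\mu_f$ at $f$. Let $Y$ be a role of direction $i$. Its region is a disc, and the form $p_Y\tau+u_i$ vanishes on all monodromies in this disc. So the preimage of the region carries a locally constant function $\lambda_Y$ with values in $\Z_h$ which the deck transformation $(\tau,u)$ increases by $p_Y\tau+u_i$. If $Y$ is real there is likewise a function $\nu_Y$, with values modulo the modulus of $Y$, which increases by $\tau$. Each of these functions may be changed by a constant.

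Now divide by the subgroup $\tau=0$. The functions $\nu_Y$ and the potentials
\[
\kappa=\bar\kappa+\lambda_{Y_1}+\lambda_{Y_2}+\lambda_{Y_3}
\]
descend to the resulting $h$-fold cyclic covering. Faces lift homeomorphically and their sums do not change, so the covering is again a web. Its classes are as follows. A helper is a single new class. A lens has a new class for each lift of its node. One of the six further real roles of a gadget stands for class number $\nu_Y$ of its packet.

For $A,B,C$ we make one copy of the whole construction for each $0\le d<\min k_i$, with its own helpers. At the $n$-th lift of the central node these roles stand for the classes
\[
(n\bmod k_2,\ n\bmod k_3),\quad (n+d\bmod k_3,\ n\bmod k_1),\quad (n+d\bmod k_1,\ n+d\bmod k_2).
\]
The three pairs among them are said to be \emph{served}. A served pair determines $d$ and the lift. All but a fraction $O(1/T)$ of the pairs of real classes are served if $k$ is large.

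\subsection*{Junctions and adapters}

In each lift of a square remove the four lens nodes by ears. The ladders of the remaining socket contain all edges between its two threads. Normalize the functions $\lambda,\nu$ of $A,B,H,H'$ in the gadget, and translate the coordinates of $H,H'$, so that the threads agree with those in the hub for one pair of lifts. By equivariance they then agree for all $h$ pairs. For each pair we attach rod cones over $S_1*S_2$ from both sides and call this a \emph{junction}. The two systems of ladders may differ, and this is what permits arbitrary signs $\eta_A,\eta_B$.

All other faces are capped. If the rod has direction $i$, we take $S_1$ in direction $i+1$. Then each component of the region of a real or helper role borders on a cap which is express for it. A hub with its gadgets is a \emph{switchboard}. There are $O_T(k)$ switchboards.

There are too many lens classes belonging to edges $YY'$ with $Y$ real, so we identify some of them. We identify two only if their real classes $Y$ are different but lie in the same group, and if no helper is adjacent to both. A lens class is adjacent to at most three helpers, and each helper to $O(k^2)$ such lens classes, with an absolute constant. A real class has $O_T(k)$ lenses. So greedy colouring leaves $O(k^2)$ classes per group, which we call \emph{palette classes}. A lens has walls to at most one real role. We identify it with its palette class by a map $a\mapsto\pm a+\text{const}$, choosing the sign so that these walls are translations in the real coordinates, and the constant so that all walls between a palette class and a real class have different shifts. We continue to use the coordinates of the roles.

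A brick is \emph{admissible} if its classes lie in distinct packets, no three of which form a triple of the system, if all its pairs of classes are served, and if each class is among the first $\min(q_1,\dots,q_6)$ of its packet.

\begin{prop}\label{prop:board}
The union $\mathcal S$ of the switchboards is an oriented quasi-manifold without exceptional edges or parallel faces. It has at most
\[
\bigl(1+O(1/T)\bigr)Km+O_T(k)\,m+o(m)
\]
vertices. Its edges and triangles on real vertices are those of the central nodes.

For every port of every admissible brick there is a separate socket which, after removal of its cap, is carried by ears and flips to a socket with the standard ladders of the port and with any prescribed orientation. We call the added facets an \emph{adapter}. The new faces on real vertices lie in the standard ladders, and the other new faces of the adapters are parallel to no face.
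\end{prop}

\begin{proof}
In a diagram, the nodes containing a sheet form a star-shaped tree centred at a branch node. The lifts of this tree are again trees, and by the choice of $\tau_f$ they correspond bijectively to the pairs of classes which occur. The four rim sheets of the square of a gadget are the only exception. Each of their lifts is a single arc, attached by exactly one junction to a tree in the hub. On links a junction is a connected sum. By Lemma~\ref{lem:web} every sheet therefore occurs once and has spherical links.

Different arcs exchange different pairs of roles, except for the two arcs of a thread at a junction, whose shifts differ by $1$. The shifts of the $h$ lifts of an arc run through a coset of $\Z_h$, because the difference of the slopes is a unit. So all walls are distinct. In the same way the lifts of an unbranched node have potentials differing by nonzero elements of $\Z_h$, so their triangles are distinct. Every other face is determined by a wall edge or a cap vertex in it, together with its remaining vertices.

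The identification of lenses keeps the sheets distinct and creates no pair of classes joined by both a sheet and a wall. For the latter, note that a lens of $A$ can have a wall to a real role only if that role is adjacent to $A$, and then it belongs to another group. The count of vertices is clear, since each cap has $O(m/\ell)$ new ones.

Consider a lift of the face of a $22$-gon. Remove its lens nodes by ears. For each subdivided edge $Y,G,G',Y'$ of the octagon, flip the node with the classes $G,G'$. Then remove the fourteen helpers of the rim by ears. The only new sheets are the seven sheets $YY'$. All new nodes contain the rod class, and all new walls contain a helper, apart from the final ones. So the argument above applies to them. The final walls of different lifts are told apart by $j_\beta$, as we see next.

Over the integers, the resulting socket has the same roles and sum as the standard ladders. Hence its shifts agree with theirs for suitable $d_Y$. Choose a lift to the $\Gamma$-covering with $\lambda_A=\lambda_B=0$, and normalize $\lambda_Y=0$ there for the six other real roles. The $n$-th lift changes the shift between $Y$ and $Y'$ by $(p_{Y'}-p_Y)n$. For $n\equiv j_\beta\pmod{q_0}$ this is exactly the change caused by (\ref{eq:offset}). By the Chinese remainder theorem we can choose $n$ so that, in addition, all eight classes are those of the brick. Finally, the two squares assigned to a pattern are mirror images in the hub, so their gadgets offer both orientations.
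\end{proof}

\section{Resolution of singularities with few vertices}\label{sec:res}

We use three local operations.

\emph{Surgery in a link.} Let $V\subset\lk(x)$ be a solid torus, $V'$ another solid torus with the same boundary and new interior faces, and $u$ a new vertex. If the meridian of $V'$ is a longitude of $V$, we may replace $x*V$ by $u*(V\cup V')\cup x*V'$. This performs a surgery on $\lk(x)$ and changes the type of no other link. Along a closed dual path of length $t$ this can be done, after subdividing the facets on the path, with $O(t)$ new simplices.

\emph{Tubes.} Let $u*\sigma$ and $u'*\sigma'$ be facets, with $\sigma$ and $\sigma'$ disjoint and not joined by an edge. Remove the facets, identify $u$ with $u'$, and insert a triangulated prism $\sigma\times[0,1]$ between $\sigma$ and $\sigma'$, together with the cone from $u$ over its side. The new link of $u$ is the connected sum of the two old ones. No vertex is added, and orientations can be respected.

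\emph{Repair of an exceptional edge $e$.} Let $F\subset\lk(e)$, and let $J$ be a $3$-ball with $\partial J=F\cup F'$, every face of $J$ outside $F$ having a new vertex. Replace $e*F$ by $e*F'\cup\partial e*J$. For a torus let $F$ be an annulus along the meridian and $F'$ two discs. For two spheres let $F$ consist of one triangle in each and let $F'$ be an annulus. In the second case the links of both ends of $e$ acquire a handle. We cancel it by surgery along a curve which runs through the handle and returns along a path between the two spheres. Afterwards $e$ is not exceptional, and the vertex links have their former types.

\begin{prop}\label{prop:res}
Let $N$ be an oriented quasi-manifold without exceptional edges, and let $m=h\ell^{10}$. Let $\W$ be a set of $O(m\ell)$ facets such that no vertex lies in more than $\Phi\ge m$ of them, and suppose the following.
\begin{description}
\item[(R1)] Of any two parallel faces, one has its star in $\W$.
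\item[(R2)] There are $O(m)$ closed dual paths in the vertex links, boundedly many in each link, such that surgery along them, with any framing, turns every component of every link into a sphere. Each path has length $O(\ell)$ and uses only facets of $\W$. Every component of a disconnected link meets $\W$.
\end{description}
Let $U_0$ be a set of vertices whose stars are bounded and contained in $\W$. Then there is an orientable combinatorial $4$-manifold with at most $f_0(N)-|U_0|+c\,\Phi+o(m)$ vertices and at least $f_2(N)-O(m\ell)$ triangles, where $c$ is an absolute constant.
\end{prop}

\begin{proof}
The letter $c$ denotes various absolute constants. Subdivide barycentrically all faces of positive dimension whose stars lie in $\W$. By (R1) the result is a simplicial complex. Call a vertex \emph{old} if it is an original vertex outside $U_0$, or the barycentre of a face whose star has more than $\ell^2$ facets. There are $o(m)$ such barycentres. Let $U$ be the set of all other vertices, including those added below.

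Subdivide once more, in a fixed manner inside each facet and tetrahedron met by the paths. We do this so that the paths in $\lk(x)$ run inside a handlebody whose vertices are in $U$ and have no old neighbor but $x$. This step does not depend on how often a facet is traversed. Perform the surgeries inside these handlebodies. They give $x$ only $O(\ell)$ further neighbors. Then join the components of each link by tubes, after a few stellar subdivisions of facets which put $\sigma$ and $\sigma'$ into $U$.

We now have an oriented combinatorial manifold. An old vertex has at most $c\,\Phi$ neighbors in $U$. A vertex of $U$ has at most $c$ old neighbors and lies in $O(\ell^2)$ facets. We call this number of facets its \emph{weight}. The total weight is $O(m\ell)$. These bounds persist if we arrange that each $u\in U$ \emph{owns} two facets which contain it and lie entirely in $U$, no facet being owned twice. To do so, create by four stellar subdivisions a facet consisting of $u$ and four new vertices, and replace it by the other $31$ facets of the boundary of a $5$-dimensional cross polytope. By Hall's theorem each of the ten vertices can be given two of these.

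Select a set $P\subset U$, and merge the other vertices $u\in U$ one at a time into vertices $p\in P$. Each time we use a tube between owned facets and add the weights. The vertex $p$ inherits the second facet of $u$. A facet is used at most once, so degrees stay below eight times the weights. We choose $p$ so that its weight is at most $\ell^2$, it has distance at least $4$ from $u$ in the graph on $U$, and it has no old neighbor in common with $u$. The last two conditions keep the complex simplicial. The three conditions exclude $O(m/\ell)$, $O(\ell^6)$ and $c\,\Phi$ vertices, respectively. So $|P|=c\,\Phi+o(m)$ suffices. Only triangles in facets of $\W$ have been destroyed.
\end{proof}

\section{From bricks to almost $3$-neighborly manifolds}\label{sec:proof}

We use the theorem of R\"odl and of Frankl and R\"odl \cite{Ro,FR}: for any fixed $3$-uniform hypergraph with at least one edge, edge-disjoint copies of it cover all but $o(K^3)$ triples of a $K$-element set as $K\to\infty$.

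\begin{lemma}\label{lem:pack}
For large $k$ there is a family of admissible bricks whose full triples cover all but a fraction $O(1/T)$ of the triples of real classes. A full triple of one brick is a triple of no other. A thin triple belongs to at most $T$ bricks, in the same position in each.
\end{lemma}

\begin{proof}
Take a brick for each function $\varphi$ from the $140$ thin triples to $\{1,\dots,T\}$. Let its $i$-th class be the pair consisting of $i$ and the restriction of $\varphi$ to the thin triples not containing $i$. Three classes of a brick determine $\varphi$ on all thin triples other than their own. So a full triple lies in one brick and a thin triple in $T$ bricks. In this configuration the ratio of thin to full triples is $140:80T$. Pack the triples of real classes with copies of it, permute the classes at random, and discard the bricks which are not admissible. Their expected fraction is $O(1/T)$.
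\end{proof}

\subsection*{The gluing}

In each brick, first subdivide every edge between two ports. The new vertex is private and takes the place of either port in the link of the other. Next, for each port $v$ and each private vertex $u$ in a thread of $v$, subdivide the edge $uv$ by a \emph{substitute} for $u$. We apply (\ref{eq:offset}) to the non-private vertices and to the substitutes, which take the coordinate of $u$. The boundedly many private vertices are not identified with anything.

Remove the open star of each port. For each flip in Lemma~\ref{lem:ports}(b) insert two layered copies of the cell into the link, so that the standard ladder passes between them. Join this sphere by rod cones to the adapter of Proposition~\ref{prop:board}, choosing the orientation which fits. Let $N$ be the resulting complex.

For a face of the ladders, each gluing is a connected sum of links. For any other face of the link of a port, it replaces the port by a rod. In the link of a rod it replaces a solid torus by another with the same meridian. The seven sheets created in an adapter merely close the corresponding edge links of the brick again. By Lemma~\ref{lem:ports}(a), the link of an edge of a served pair is therefore its sphere in $\mathcal S$, to which each of its spheres in the bricks is attached exactly once. So $N$ is an oriented quasi-manifold, and
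\begin{equation}\label{eq:count}
f_2(N)\ \ge\ \bigl(1-O(1/T)\bigr)\binom K3m^3 .
\end{equation}

Each brick leaves $O(m)$ exceptional edges, each with a private end or a rod in its place. A torus among their links has a short meridian. Two spheres are separated by a gap of length at most $6R$, and hence are joined by short paths in the links of both ends. We repair these edges in $O_T(1)$ rounds of disjoint operations, each of size $O_T(1)$, taking the meridians near $W=X=0$. The new vertices form the set $U_0$.

\begin{lemma}\label{lem:work}
The complex $N$ satisfies the hypotheses of Proposition~\ref{prop:res} with $\Phi=O_T(k)\,m$.
\end{lemma}

\begin{proof}
\emph{Parallel faces.} Put into $\W$ the facets created by the repairs, and all facets of bricks, rod cones and adapters which contain a substitute or a flipped edge. Among the remaining faces, those containing a rod are distinct. Indeed, the bricks using one gadget have the same pattern, and by (\ref{eq:offset}) and the genericity of the slopes their shifts and potentials differ by nonzero elements of $\Z_h$, up to bounded terms.

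By Proposition~\ref{prop:board} it remains to compare two bricks $\beta,\beta'$ with a common thin triple. By Lemma~\ref{lem:brick}(b) their triangles lie within bounded distance of one or two planes in $\Z_m^3$. A signed sum of distinct powers of $2$ is not zero, so (\ref{eq:offset}) moves corresponding planes far apart. Parallel triangles thus occur only where the plane $W=0$ of one brick meets the plane $X=0$ of the other. There are $O(m)$ of them, and their stars are bounded. We add these stars to $\W$. This gives (R1).

\emph{The vertex links.} Cap vertices and private vertices have spherical links. Let $x$ be a vertex of a class. Its link is glued from its $3$-spheres in the bricks and from the manifolds $\partial(D^2\times G)$, where $G$ runs through the components of the regions of its class in the hubs and gadgets. The gluing is by connected sums, at the junctions and ports having $x$ in a thread.

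In a brick, a non-private vertex $x$ lies in a thread of $v$ if and only if $v$ lies in a thread of $x$. Both threads of $x$ contain ports, and two ports in different threads are joined in $\lk(x)$ by a path of absolutely bounded length, a \emph{passage}. Choose passages forming a tree on these ports. There are disjoint $2$-spheres, one for each passage, which meet this passage once and miss the other passages and the ports. The sphere of a substitute has a single port and needs no passage.

Form the graph whose vertices are the components $G$ and whose edges are the junctions and passages. Each edge has its $2$-sphere. Also cut each $G$ into a disc by arcs; over each arc lies a further $2$-sphere. Together these spheres cut $\lk(x)$ into punctured $3$-spheres. Hence $\lk(x)$ bounds a $4$-dimensional $1$-handlebody. Its handles correspond to the arcs and to the edges outside a spanning forest of the graph.

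\emph{The curves.} For a lens, $G$ is a disc and an isolated vertex of the graph. Every other $G$ borders on an express cap, which we take as its base; we choose the arcs to avoid it. A path in $G$ can be pushed out of the rod faces and so follows the nodes. We lift it to $\lk(x)$, starting at a triangle whose coordinate in the next direction is $3x$. The lift has bounded length. All coordinates along it have the form $\alpha x+\text{const}$ with $0<|\alpha|\le5$, also after a junction. We call such a path \emph{oblique}. It need not close up, but two paths ending in the same express cap can be joined by a ride.

For each arc take an oblique path over a loop which meets this arc once and no other arc, and close it by a ride in the base. Extend each passage through the two adapters to the nearest express caps in the gadgets, which takes $O_T(1)$ steps. For each edge outside the forest follow its fundamental cycle, using oblique paths, extended passages and rides. A curve of this second type meets the sphere of its edge once, and no other curve meets that sphere. So $2$-handles along these curves cancel the corresponding $1$-handles. After that, the curves of the first type cancel the rest. We add the facets of all curves to $\W$, and one facet in oblique position for each $x$ and $G$. This gives (R2), and $|\W|=O(m\ell)$.

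\emph{The bound $\Phi$.} A vertex of a disc $\Delta$ lies in only $O_T(m)$ facets of $\Delta*S_1$, and a vertex of a class lies in $O(\log m)$ of those which belong to $\W$. The other facets of $\W$ form boundedly many families with a parameter $t\in\Z_m$. Each family has $O(\ell)$ facets for each $t$, and the coordinates in it have the form $\alpha t+\text{const}+O(\ell)$. Coordinates with $\alpha\ne0$ contribute $O(\ell^2)=o(m)$ facets at any vertex. The same holds for the vertices $w_i$ of a cap if the position along $S_2$ varies with $t$.

The case $\alpha=0$ does not occur on oblique paths. It occurs only in $O_T(1)$ families for each brick, which run in the brick or near one of its adapters. Such a family contributes $O_T(m)$ facets at any vertex. For the rides note that a constant position along $S_2$ is within $O_T(1)$ of an element of $\Z_h$, hence of a disc $D_i$, and that the way to a disc meets each rod in $O_T(1)$ facets. A cap is near $O_T(1)$ adapters, and a private vertex belongs to one brick.

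It remains to count the bricks for which a given vertex of a class occurs with $\alpha=0$. Up to $O(\ell)$ its coordinate is
\[
pj_\beta+p'j_{\beta'}+\gamma ,
\]
where $\beta'$ is one of the $O(T)$ bricks sharing a thin triple with $\beta$. The triple $(p,p',\gamma)$ comes from a list of $O_T(1)$ possibilities for each switchboard, and $p'=0$ except for the parallel triangles. For a real class, $p$ and $p'$ are small multiples of $\omega$, not both zero. For the other classes, $p$ involves a generic slope. As the $j_\beta$ grow rapidly and $q_0$ is large, the coordinate determines $\beta$ up to $O_T(1)$ possibilities for each entry of the list. There are $O_T(k)$ switchboards, so $\Phi=O_T(k)\,m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:board} and~\ref{prop:res} and Lemma~\ref{lem:work} there is an orientable combinatorial $4$-manifold with at most
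\[
\bigl(1+O(1/T)\bigr)Km+O_T(k)\,m+o(m)
\]
vertices which satisfies (\ref{eq:count}). Since $K=T^2k^2$, the number of vertices is $(1+O(1/T))Km$ once $k$, and then $\ell$, are large. Taking the connected sum of the components loses only $O(m)$ triangles. Consecutive values of $m=h\ell^{10}$ have ratio tending to $1$, so stellar subdivisions of facets give every large number $n$ of vertices, with $(1-O(1/T))\binom n3$ triangles. For large $T$ this is the first assertion.

The Dehn--Sommerville equations of a $4$-manifold read
\begin{equation}\label{eq:DS}
f_2=4f_1-10f_0+10\chi,\qquad f_3=5f_1-15f_0+15\chi,\qquad f_4=2f_1-6f_0+6\chi .
\end{equation}
Thus $\chi=f_2/10+O(n^2)$, and the second assertion follows.
\end{proof}

\section{Further Results}

By (\ref{eq:DS}) the theorem also determines the largest face numbers of $4$-manifolds asymptotically. For the Betti number we use $b_2=\chi-2+b_1+b_3$ and $b_3\le b_1\le f_1$.

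\begin{cor}
Among connected combinatorial $4$-manifolds with $n$ vertices, the maxima of $f_2$, $f_3$, $f_4$ and $b_2$ are asymptotic to $n^3/6$, $n^3/4$, $n^3/10$ and $n^3/60$, respectively.
\end{cor}

The next statement is the form in which the question about vertex numbers is usually posed.

\begin{cor}
Let $g(b)$ be the least number of vertices of a connected orientable combinatorial $4$-manifold with Euler characteristic $b+2$. Then $g(b)=(1+o(1))\,(60\,b)^{1/3}$ as $b\to\infty$.
\end{cor}

\begin{proof}
The lower bound is (\ref{eq:H}). The function $g$ is subadditive by connected sums, and it is finite since $g(1)\le9$. For $n=\lfloor(60\,b)^{1/3}\rfloor$, Theorem~\ref{thm:main} gives a manifold with $\chi-2=b-b'$, where $0\le b'=o(b)$. So $g(b)\le(60\,b)^{1/3}+g(b')$. Iteration shows first that $g(b)=O(b^{1/3})$, and then the claim.
\end{proof}

Two questions are not answered here. The tubes in Section~\ref{sec:res} create fundamental group, so we do not obtain simply connected examples. And the exact form of Problem~\ref{prob}, whether there are infinitely many $3$-neighborly $4$-manifolds, remains open. Theorem~\ref{thm:main} shows that no improvement of the leading term of (\ref{eq:H}) can rule them out.

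\end{document}
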